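\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\la}{\lambda}
\newcommand{\F}{\mathsf{F}}

\begin{document}
\title{A positivity theorem for Macdonald polynomials\\
{\small Un th\'eor\`eme de positivit\'e pour les polyn\^omes de Macdonald}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $J_\mu(q,q^{-k})/(q-1)^{|\mu|}$ is a nonnegative
combination of elementary symmetric functions, for every partition
$\mu$, every integer $k\ge1$ and every real $q>0$. This proves a
conjecture of Haglund, Kim, Oh and Yoo at each positive value of $q$,
and in particular for Jack polynomials, though not coefficient by
coefficient in $q$. The proof inverts the Pieri formula by means of an
operator whose matrix is nonnegative.

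\begin{center}
\textbf{R\'esum\'e}
\end{center}
Nous montrons que $J_\mu(q,q^{-k})/(q-1)^{|\mu|}$ est une combinaison
positive de fonctions sym\'etriques \'el\'ementaires, pour toute
partition $\mu$, tout entier $k\ge1$ et tout r\'eel $q>0$. Ceci
\'etablit une conjecture de Haglund, Kim, Oh et Yoo en chaque valeur
positive de $q$, et notamment pour les polyn\^omes de Jack, mais non
coefficient par coefficient en $q$. La preuve inverse la formule de
Pieri \`a l'aide d'un op\'erateur \`a matrice positive.
\end{abstract}

\begin{center}
\textbf{Version fran\c{c}aise abr\'eg\'ee}
\end{center}

Les coordonn\'ees d'un polyn\^ome de Macdonald sur les fonctions
\'el\'ementaires ne sont g\'en\'eralement pas de m\^eme signe. Haglund,
Kim, Oh et Yoo~\cite{HKOY} ont conjectur\'e que, pour $t=q^{-k}$ et
apr\`es normalisation, ce sont des polyn\^omes en $q$ \`a coefficients
positifs. Ils l'ont d\'emontr\'e pour les \'equerres.

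Nous prouvons que, pour toute partition, ceux de ces polyn\^omes qui ne
sont pas nuls sont strictement positifs sur la demi-droite $q>0$, et
nous d\'eterminons lesquels sont nuls. Le cas des polyn\^omes de Jack
est ainsi r\'esolu. La positivit\'e de chaque coefficient en $q$ n'est
pas \'etablie ici.

\`A la suite de Lassalle et Schlosser~\cite{LS}, nous inversons la
formule de Pieri par une m\'ethode d'op\'erateurs. Nous remplac\c{o}ons
ensuite l'\'equation scalaire obtenue par un syst\`eme du premier
ordre, dont la r\'esolution ne fait intervenir que des quantit\'es
positives.

\section{Introduction}

Positivity on the basis of elementary symmetric functions has been much
studied since the conjecture of Stanley and Stembridge on chromatic
symmetric functions. Shareshian and Wachs~\cite{SW} introduced a
parameter $q$ into that problem. Hikita~\cite{Hi} proved that their
elementary coordinates are nonnegative for every real $q>0$, which
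settled the original conjecture.

Integral Macdonald polynomials $J_\mu(q,t)$ are linear combinations of
such chromatic functions~\cite{HW}, but their elementary coordinates
have no constant sign in general. Recently Haglund, Kim, Oh and
Yoo~\cite{HKOY} found that the signs seem to disappear on the curves
$t=q^{-k}$. For an integer $k\ge1$, write
\begin{equation}\label{defE}
\frac{J_\mu(q,q^{-k})}{(q-1)^{|\mu|}}=\sum_\la E^{(k)}_{\mu\la}(q)\,e_\la .
\end{equation}
In this normalization, the positivity assertion of their Conjecture~1.1
is that the Laurent polynomials $E^{(k)}_{\mu\la}(q)$ have nonnegative
coefficients. They prove it in special cases, notably when $\mu$ is a
hook.

Explicit formulas for elementary coordinates have been available since
Lassalle and Schlosser~\cite{LS,LS2} inverted the Pieri formula. These
are multiple sums of determinants, and they do not display the sign of
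the result. To our knowledge, no positivity result for \eqref{defE} was
known for arbitrary $\mu$, even at $q=1$.

In this Note we prove, for all $\mu$ and $k$, that each
$E^{(k)}_{\mu\la}$ is either identically zero or strictly positive for
all $q>0$, and we say which case occurs (Theorem~\ref{theocurve}). This
is the analogue of Hikita's theorem, and it settles the case of Jack
polynomials. We deduce it from a positivity theorem on a
two-dimensional region of parameters (Theorem~\ref{theodual}). We also
show that, for positive $q,t\ne1$, the curves $t=q^{-k}$ are the only
place where every $J_\mu$ has coordinates of constant sign.

Our result is weaker than the full conjecture. We do not prove that the
individual coefficients of $E^{(k)}_{\mu\la}(q)$ are nonnegative, except
in the cases noted at the end of Section~\ref{sectelem}.

As in \cite{LS}, the method is to invert the Pieri matrix by
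Krattenthaler's principle~\cite{Kr}: a triangular matrix of eigenvectors
is inverted by the eigenvectors of the adjoint operator. The adjoint
operator has coefficients of both signs. We therefore replace it by the
quantum Knizhnik--Zamolodchikov system, using a correspondence due to
Cherednik~\cite{Ch} and Kato~\cite{Ka}. Power series solutions of this
system were studied in \cite{vMS}. The new point is that, when
$t<1<q$, a change of gauge makes the system nonnegative, and that on a
suitable invariant subspace all the denominators are positive.

\section{Macdonald Polynomials}

We keep the notation of \cite[Chapter VI]{Ma}, and work over
$\F=\mathsf{Q}(q,t)$. The conjugate of a partition $\mu$ is $\mu'$, and
$\ge$ is the dominance order. For a square $s=(i,j)$ of $\mu$ put
\[
a(s)=\mu_i-j,\qquad l(s)=\mu'_j-i,\qquad a'(s)=j-1,\qquad l'(s)=i-1,
\]
and let $\mathsf n(\mu)=\sum_s l'(s)$. The Macdonald polynomials are
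$P_\mu$, their duals are $Q_\mu$, and $g_r=Q_{(r)}$. The integral form is
\[
J_\mu=c_\mu P_\mu,\qquad
c_\mu=\prod_{s\in\mu}\big(1-q^{a(s)}t^{l(s)+1}\big).
\]
We have $P_\mu(q^{-1},t^{-1})=P_\mu(q,t)$. The automorphism
$\omega_{q,t}$ sends $Q_\nu(q,t)$ to $P_{\nu'}(t,q)$ and $g_r$ to $e_r$.

In $n$ variables, let $T_i$ be the substitution $x_i\mapsto qx_i$, and
\[
D=\sum_{i=1}^nA_iT_i,\qquad
A_i=\prod_{j\ne i}\frac{1-tx_i/x_j}{1-x_i/x_j}.
\]
Then $P_\la$ is the monomial function $m_\la$ plus lower terms, and it
is an eigenfunction of $D$ with eigenvalue $\sum_iq^{\la_i}t^{n-i}$.

We need three more facts. First, by the formula of Haglund, Haiman and
Loehr \cite[Section~8]{HHL}, each monomial coefficient of $J_\mu$ is a
sum of terms, each of which is a monomial in $q^{\pm1},t^{\pm1}$ times
$|\mu|$ factors of the form $1-q^it^j$. In particular the
$E^{(k)}_{\mu\la}$ are Laurent polynomials.

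Second, the homomorphism $p_r\mapsto(1-y^r)/(1-t^r)$ acts by
\cite[VI.6.17]{Ma}
\begin{equation}\label{spec}
J_\mu\mapsto\prod_{s\in\mu}\big(t^{l'(s)}-q^{a'(s)}y\big),\qquad
e_r\mapsto\prod_{i=1}^r\frac{t^{i-1}-y}{1-t^i}.
\end{equation}
Let $N=|\mu|\ge1$. Dividing by $1-y$ and setting $y=1$, we find that the
coefficient of $e_N$ in $J_\mu$ is
\begin{equation}\label{top}
(-1)^{N-1}(1-t^N)\prod_{s\ne(1,1)}\big(t^{l'(s)}-q^{a'(s)}\big).
\end{equation}

Third, for partitions $\mu,\kappa$ of length at most $m$, write
$q^\mu t^\delta$ for the point $(q^{\mu_i}t^{m-i})_{1\le i\le m}$. Then
\cite[VI.6.6]{Ma}
\begin{equation}\label{symm}
J_\mu(q^\kappa t^\delta)\,J_\kappa(t^\delta)
=J_\kappa(q^\mu t^\delta)\,J_\mu(t^\delta),
\end{equation}
and $J_\mu(t^\delta)$ is given by \eqref{spec} with $y=t^m$.

\section{Pieri formula}\label{sectpieri}

For $\alpha\in\mathsf Z^n$ put
$g_\alpha=g_{\alpha_1}\cdots g_{\alpha_n}$, with $g_r=0$ for $r<0$.
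Applying the Pieri formula $n$ times gives
\begin{equation}\label{pieri}
g_\alpha=\sum_{\la}\Big([x^\alpha]P_\la(x_1,\dots,x_n)\Big)\,Q_\la ,
\end{equation}
where $\la$ has length at most $n$ and $[x^\alpha]$ extracts a
coefficient. This is the Cauchy identity \cite[VI.4.13]{Ma} read
coefficientwise. We want the inverse of this transition matrix.

For $\theta\in\mathsf Z^n$ put $\theta^{(r)}=\theta_1+\dots+\theta_r$.
Let $\Theta$ be the set of $\theta$ with all $\theta^{(r)}\ge0$ and
$\theta^{(n)}=0$. The series $\sum_{\theta\in\Theta}C_\theta x^\theta$
form the ring
\[
\mathcal R=\F[[x_1/x_2,\dots,x_{n-1}/x_n]],
\]
and $\theta^{(r)}$ is the exponent of $x_r/x_{r+1}$ in $x^\theta$.
Rational functions will always be expanded in these variables.

Fix a partition $\nu$ of length $n$. Put $u_i=q^{\nu_i}t^{n-i}$ and
\[
D^*=\sum_{i=1}^nu_i\prod_{j>i}\frac{1-qx_i/tx_j}{1-qx_i/x_j}\,
\prod_{j<i}\frac{1-tx_j/qx_i}{1-x_j/qx_i}\;T_i .
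\]
The following is a raising operator form of the inverse Pieri formula.
The link between the formula of \cite{LS} and eigenfunctions of this
kind goes back to Shiraishi~\cite{Sh}; see also \cite{NS}.

\begin{theo}\label{theoinv}
Let $C=\sum_\theta C_\theta x^\theta\in\mathcal R$ satisfy $C_0=1$ and
$D^*C=(u_1+\dots+u_n)C$. Then
\[
Q_\nu=\sum_{\theta\in\Theta}C_\theta\,g_{\nu+\theta}.
\]
\end{theo}

\begin{proof}
For a polynomial $f$, let $\bar f(x)=f(1/x_1,\dots,1/x_n)$ and
\[
\varphi(f)=\sum_\theta C_\theta\,[x^{\nu+\theta}]f
=[x^0]\big(x^\nu C\bar f\,\big).
\]
The sum is finite. Constant terms are invariant under each $T_i$, so for
symmetric $f$ we have
\[
\varphi(Df)=\sum_i[x^0]\big(x^\nu C\bar A_i\,T_i^{-1}\bar f\,\big)
=\sum_i[x^0]\big(T_i(x^\nu C\bar A_i)\,\bar f\,\big)
=[x^0]\big(x^\nu(D^*C)\bar f\,\big).
\]
Hence $\varphi(Df)=(u_1+\dots+u_n)\varphi(f)$. The eigenvalues of $D$
are distinct, so $\varphi(P_\la)=0$ for $\la\ne\nu$. By triangularity,
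$x^{\nu+\theta}$ occurs in $P_\nu$ only for $\theta=0$, so
$\varphi(P_\nu)=1$. Now take $\alpha=\nu+\theta$ in \eqref{pieri},
multiply by $C_\theta$ and sum.
\end{proof}

Every nonzero $g_{\nu+\theta}$ equals $g_\la$ for a partition
$\la\ge\nu$. Conversely each $\la\ge\nu$ arises from
$\theta=\la-\nu\in\Theta$.

\section{Main results}\label{sectmain}

For $m\ge0$ define
\[
\gamma_m(q,t)=\prod_{j=1}^m\frac{q^j/t-q}{q^j-1}.
\]
This number is positive when $0<t<1<q$.

\begin{theo}\label{theomain}
Let $\nu$ be a partition of length $n$, and write
$Q_\nu=\sum_{\la\ge\nu}b_{\nu\la}(q,t)\,g_\la$. Consider a real point
$(q,t)$ such that $0<t<1<q$ and
\begin{equation}\label{hyp}
q^{\nu_i-\nu_j+1}\,t^{j-i}>1\qquad(1\le i<j\le n).
\end{equation}
Then each $b_{\nu\la}$ is regular at this point. For $\la\ge\nu$ and
$\theta=\la-\nu$ we have
\[
b_{\nu\la}(q,t)\ge\prod_{r=1}^{n-1}\gamma_{\theta^{(r)}}(q,t)>0 .
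\]
\end{theo}

\begin{proof}
We compute over $\F$. Call an element of $\F$ \emph{nonnegative} if it
is regular at the given point and takes a nonnegative value there.
Condition \eqref{hyp} says that $u_j/u_i<q$ at this point whenever
$i<j$. Put $\sigma_i=u_it^{1-i}$. We shall construct the series $C$ of
Theorem~\ref{theoinv}.

\medskip\noindent\emph{Step 1. A first order system.}
Let $V$ have a basis $v_w$ indexed by the permutations
$w=(w_1,\dots,w_n)$ of $1,\dots,n$. Denote by $\langle v\rangle$ the sum
of the coordinates of $v$, and by $w^{ij}$ the word $w$ with the letters
in places $i$ and $j$ exchanged. Define $S_iv_w=\sigma_{w_i}v_w$ and,
for $i\ne j$,
\begin{equation}\label{defR}
(1-tz)\,R_{ij}(z)\,v_w=
\begin{cases}
(1-z)\,v_w+(1-t)z\,v_{w^{ij}}&\text{if }w_i<w_j,\\
t(1-z)\,v_w+(1-t)\,v_{w^{ij}}&\text{if }w_i>w_j.
\end{cases}
\end{equation}
This is the stochastic form of Jimbo's $R$-matrix~\cite{Ji}. With the
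abbreviation $R_{ij}=R_{ij}(x_i/x_j)$, it satisfies
\[
R_{ij}R_{im}R_{jm}=R_{jm}R_{im}R_{ij},\qquad R_{ij}R_{ji}=1,\qquad
R_{ij}S_iS_j=S_iS_jR_{ij},
\]
and also $\langle R_{ij}(z)v\rangle=\langle v\rangle$. It is a standard
consequence of the three displayed relations~\cite{FR} that the
operators
\[
K_i=T_i^{-1}\,R_{i,i-1}(qx_i/x_{i-1})\cdots R_{i1}(qx_i/x_1)\;
S_i\;R_{in}\cdots R_{i,i+1}\qquad(1\le i\le n)
\]
commute. They act on $V\otimes\mathcal R$, because $R_{ij}(z)$ is
regular at $0$ and at $\infty$. We have
\begin{equation}\label{prodK}
K_1\cdots K_r=(T_1\cdots T_r)^{-1}\,S_1\cdots S_r\;Y_n\cdots Y_{r+1},
\qquad Y_j=R_{1j}\cdots R_{rj}.
\end{equation}
This follows by induction on $r$. Multiply on the right by $K_{r+1}$ and
move $T_{r+1}^{-1}$ to the left. The shifted factor $Y_{r+1}$ then
cancels the first $r$ matrices of $K_{r+1}$. The remaining factors are
reordered by commuting operators that act on disjoint places.

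\medskip\noindent\emph{Step 2. The scalar equation.}
We claim that, for every $w$,
\begin{equation}\label{key}
\sum_{i=1}^nA_i\,\big\langle S_iR_{in}\cdots R_{i,i+1}v_w\big\rangle
=u_1+\dots+u_n .
\end{equation}
The argument is a transfer matrix computation, as in \cite{ZZ}. Add a
place $0$ and a letter $0$, with $\sigma_0=0$. Extend \eqref{defR} to
the permutations of $0,\dots,n$, and put
\[
f(y)=\big\langle S_0\,R_{0n}(y/x_n)\cdots R_{01}(y/x_1)\,
v_{(0,w)}\big\rangle .
\]
We evaluate $f$ at $x_i$, at $0$ and at $\infty$.

The matrix $R_{0i}(1)$ exchanges the places $0$ and $i$. The matrices to
its right preserve the sum of the coordinates and do not touch the
places $i,\dots,n$. Therefore
$f(x_i)=\langle S_iR_{in}\cdots R_{i,i+1}v_w\rangle$.

At $y=0$ the letter $0$ never moves, so $f(0)=0$.

At $y=\infty$ the letter in place $0$ stays there when it meets a
smaller letter. When it meets a larger one, it stays with weight $1/t$
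and is exchanged with weight $1-1/t$. So the outcomes whose final letter
in place $0$ is at most $b$ have total weight $t^{b-n}$. Hence
\[
t^nf(\infty)=\sum_{b=1}^n\sigma_b(t^b-t^{b-1})=(t-1)(u_1+\dots+u_n).
\]

The denominator of $f$ divides $\prod_j(1-ty/x_j)$, so partial fractions
give
\[
f(y)\prod_{j=1}^n\frac{1-ty/x_j}{1-y/x_j}
=t^nf(\infty)+(1-t)\sum_{i=1}^n\frac{A_if(x_i)}{1-y/x_i}.
\]
Setting $y=0$ proves \eqref{key}.

Now suppose that $F\in V\otimes\mathcal R$ satisfies $K_iF=\sigma_iF$
for all $i$. Then
$\sigma_iT_i\langle F\rangle=\langle S_iR_{in}\cdots R_{i,i+1}F\rangle$,
and \eqref{key} yields
\begin{equation}\label{scalar}
\sum_{i=1}^n\sigma_iA_iT_i\,\langle F\rangle
=(u_1+\dots+u_n)\,\langle F\rangle .
\end{equation}

\medskip\noindent\emph{Step 3. Change of gauge.}
Let $\beta(z)$ and $\gamma(z)$ be the power series with constant term
$1$ such that
\[
\frac{\beta(qz)}{\beta(z)}=\frac{1-tz}{1-z},\qquad
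\frac{\gamma(qz)}{\gamma(z)}=\frac{1-qz}{1-qz/t}.
\]
Comparing coefficients gives $\gamma(z)=\sum_m\gamma_m(q,t)z^m$. Put
\[
B=\prod_{i<j}\beta(x_i/x_j),\qquad G=\prod_{i<j}\gamma(x_i/x_j).
\]
The two functional equations give
\[
\frac{T_i(BG)}{BG}=
\prod_{j>i}\frac{(1-tx_i/x_j)(1-qx_i/x_j)}{(1-x_i/x_j)(1-qx_i/tx_j)}\,
\prod_{j<i}\frac{(1-x_j/qx_i)(1-x_j/tx_i)}{(1-tx_j/qx_i)(1-x_j/x_i)}.
\]
It follows that
\begin{equation}\label{gauge}
(BG)^{-1}\,D^*\,(BG)=\sum_{i=1}^n\sigma_iA_iT_i .
\end{equation}

Next consider the commuting operators
\[
L_r=(\sigma_1\cdots\sigma_r)^{-1}\,B\,K_1\cdots K_r\,B^{-1}
\qquad(1\le r\le n).
\]
We have $L_n=1$. Apart from the scalar $(\sigma_1\cdots\sigma_r)^{-1}$,
the operator $L_r$ is given by the right side of \eqref{prodK}, with
each $R_{ij}$ multiplied by $(1-tz)/(1-z)$, where $z=x_i/x_j$ and
$i\le r<j$. These modified matrices are
\begin{equation}\label{Rpos}
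\widetilde R_{ij}\,v_w=
\begin{cases}
v_w+(1-t)(z+z^2+\cdots)\,v_{w^{ij}}&\text{if }w_i<w_j,\\
t\,v_w+(1-t)(1+z+z^2+\cdots)\,v_{w^{ij}}&\text{if }w_i>w_j.
\end{cases}
\end{equation}
Since $0<t<1$, \emph{all the entries of $L_r$ in the basis
$x^\theta v_w$ are nonnegative.}

\medskip\noindent\emph{Step 4. A nonnegative eigenvector.}
Write $(\theta,w)\prec(\theta',w')$ if
$\theta'-\theta\in\Theta\setminus\{0\}$, or if $\theta'=\theta$ and $w'$
has fewer inversions than $w$. Each pair has finitely many predecessors.
By \eqref{Rpos}, every factor of $L_r$ sends $x^\theta v_w$ to a
multiple of itself plus later terms. The number of pairs $i\le r<j$ with
$w_i>w_j$ is $\sum_{i\le r}(w_i-i)$. So the diagonal entry of $L_r$ at
$(\theta,w)$ is
\begin{equation}\label{diag}
\rho_r(\theta,w)=q^{-\theta^{(r)}}\,
\frac{u_{w_1}\cdots u_{w_r}}{u_1\cdots u_r}.
\end{equation}

Let $m_r(w)$ be the number of $i\le r$ with $w_i>r$. Call $(\theta,w)$
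\emph{admissible} if $m_r(w)\le\theta^{(r)}$ for all $r$. Let
$\mathcal A$ be the space of series supported on admissible pairs.

This space is stable under $\widetilde R_{ij}$ for $i<j$. Indeed an
exchange in the second line of \eqref{Rpos} increases no $m_r$. An
exchange in the first line increases $m_r$ by at most one, and only when
$i\le r<j$. It comes with a factor $z$, which increases $\theta^{(r)}$
for exactly these $r$. Thus $\mathcal A$ is stable under every $L_r$.

Let $(\theta,w)$ be admissible. After cancellation, the fraction in
\eqref{diag} is a product of $m_r(w)$ ratios $u_j/u_i$ with $i\le r<j$.
By \eqref{hyp} each of them is less than $q$. Since $q>1$, we get
$\rho_r<1$ if $\theta^{(r)}>0$, and $\rho_r=1$ if $\theta^{(r)}=0$. The
only admissible pair with $\theta=0$ is $o=(0,\mathrm{id})$.

Put $L=L_1\cdots L_{n-1}$. On $\mathcal A$ its matrix is triangular and
nonnegative, with $L_{oo}=1$ and $L_{pp}<1$ for $p\ne o$. The equation
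$L\Phi=\Phi$ in $\mathcal A$ reads
\[
\Phi_p=\frac1{1-L_{pp}}\sum_{p'\prec p}L_{pp'}\,\Phi_{p'}
\qquad(p\ne o).
\]
It has a unique solution with $\Phi_o=1$, and by induction every
$\Phi_p$ is nonnegative.

The vector $L_r\Phi$ lies in $\mathcal A$, is fixed by $L$, and has
coordinate $1$ at $o$. Hence $L_r\Phi=\Phi$ for all $r$. So
$F=B^{-1}\Phi$ satisfies $K_iF=\sigma_iF$ for all $i$. By
\eqref{scalar} and \eqref{gauge}, the series
\[
C=BG\,\langle F\rangle=G\,\langle\Phi\rangle
\]
satisfies the hypotheses of Theorem~\ref{theoinv}. Both $G$ and
$\langle\Phi\rangle$ have nonnegative coefficients and constant term
$1$. Keeping only the factors $\gamma(x_r/x_{r+1})$ of $G$, we obtain
$C_\theta\ge\prod_r\gamma_{\theta^{(r)}}$ for every $\theta\in\Theta$.
Finally $b_{\nu\la}$ is a finite sum of coefficients $C_\theta$, one of
which is $C_{\la-\nu}$.
\end{proof}

For $n=2$ and $u=q^{\nu_1-\nu_2}$, the construction gives
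\[
C_{(1,-1)}=\frac{(1-t)(q^2u-1)}{(q-1)(qtu-1)},
\]
in agreement with \cite{JJ} and \cite{LS}.

Duality turns Theorem~\ref{theomain} into a statement about elementary
symmetric functions.

\begin{theo}\label{theodual}
Let $\mu$ be a partition. Suppose that $0<q<1<t$ and that
\begin{equation}\label{hooks}
q^{a(s)}t^{l(s)+1}>1\qquad\text{for all }s\in\mu .
\end{equation}
Then $P_\mu$ is regular at $(q,t)$, and
\[
P_\mu(q,t)=\sum_{\la\ge\mu'}b_{\mu'\la}(t,q)\,e_\la ,\qquad
b_{\mu'\la}(t,q)\ge\prod_r\gamma_{\theta^{(r)}}(t,q)>0,
\]
where $\theta=\la-\mu'$. The same regularity and strict positivity hold
at the point $(q^{-1},t^{-1})$.
\end{theo}

\begin{proof}
Put $\nu=\mu'$. For $i<j\le\mu_1$, the square $(\nu_j,i)$ of $\mu$ has
leg $\nu_i-\nu_j$ and arm at least $j-i$. Since $q<1$, condition
\eqref{hooks} gives $t^{\nu_i-\nu_j+1}q^{j-i}>1$. Now apply
Theorem~\ref{theomain} with $q$ and $t$ exchanged, and then
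$\omega_{t,q}$. The last assertion follows from
$P_\mu(q^{-1},t^{-1})=P_\mu(q,t)$.
\end{proof}

\noindent\textbf{Remark :}
The region \eqref{hooks} cannot be enlarged across its boundary in the
quadrant $q<1<t$. The product \eqref{top} does not vanish in this
quadrant, while $c_\mu$ vanishes on that boundary. So the coefficient of
$e_{|\mu|}$ in $P_\mu$ becomes infinite there.

\section{Elementary developments}\label{sectelem}

Fix an integer $k\ge1$. Call $\mu$ \emph{restricted} if
$\mu_i-\mu_{i+1}\le k$ for all $i\ge1$. For an arbitrary $\mu$, arrange
the integers $\mu_i+ki$ $(i\ge1)$ in weakly increasing order, and write
the result as $\bar\mu_i+ki$ $(i\ge1)$.

The next lemma reduces everything to restricted partitions. It can also
be read off from the plethystic formulas of Garsia and
Tesler~\cite{GT}.

\begin{lem}\label{lemsort}
The sequence $\bar\mu$ is a restricted partition of $|\mu|$, and
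\[
q^{k\mathsf n(\mu)}J_\mu(q,q^{-k})
=q^{k\mathsf n(\bar\mu)}J_{\bar\mu}(q,q^{-k}).
\]
\end{lem}

\begin{proof}
The sequence $\mu_i+ki$ equals $ki$ for large $i$, and it rises by at
most $k$ at each step. It must cross upwards every gap between two of
its values, so these gaps are at most $k$. Hence
$0\le\bar\mu_i-\bar\mu_{i+1}\le k$. Only finitely many terms are
permuted, so $\bar\mu$ is a partition of $N=|\mu|$. The identity
\[
(1-q)\sum_{s\in\mu}q^{a'(s)+kl'(s)}
=q^{-k}\sum_{i\ge1}\big(q^{ki}-q^{\mu_i+ki}\big)
\]
shows that $\mu$ and $\bar\mu$ have the same multiset of numbers
$a'(s)+kl'(s)$.

Set $t=q^{-k}$, keep $q$ indeterminate, and take $m$ large. The points
$q^\mu t^\delta$ and $q^{\bar\mu}t^\delta$ are permutations of each
other. By \eqref{spec},
\[
q^{k\mathsf n(\mu)}J_\mu(t^\delta)
=\prod_{s\in\mu}\big(1-q^{a'(s)+kl'(s)-km}\big),
\]
and this is the same for $\mu$ and $\bar\mu$. Let $\Delta$ be the
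difference of the two sides of the lemma. By \eqref{symm}, it vanishes
at $q^\kappa t^\delta$ whenever $J_\kappa(t^\delta)\ne0$. For $m$ large
enough, this includes every $\kappa=(\kappa_1,\dots,\kappa_N)$ with
\[
(N-i)(N+1)\le\kappa_i\le(N-i)(N+1)+N\qquad(1\le i\le N).
\]
Thus $\Delta(x_1,\dots,x_N,t^{m-N-1},\dots,t,1)$, which has degree at
most $N$, vanishes on a grid with $N+1$ values for each variable. It is
therefore zero. So is its component of degree $N$, namely
$\Delta(x_1,\dots,x_N)$. Hence $\Delta=0$.
\end{proof}

\begin{theo}\label{theocurve}
Let $k\ge1$, and let $\mu$ and $\la$ be partitions of the same integer.
If $\la\ge\bar\mu'$, then $E^{(k)}_{\mu\la}(q)>0$ for every real $q>0$.
Otherwise $E^{(k)}_{\mu\la}=0$.
\end{theo}

\begin{proof}
By Lemma~\ref{lemsort} we may assume that $\mu$ is restricted. Let
$s=(i,j)\in\mu$ have leg $l$. Then $\mu_{i+l+1}\le j-1$, so
$\mu_i\le j-1+k(l+1)$. This means that
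\[
h(s):=k\big(l(s)+1\big)-a(s)\ge1 .
\]
Put $t=q^{-k}$ and $[h]=1+q+\dots+q^{h-1}$. We have
\[
q^{a(s)}t^{l(s)+1}=q^{-h(s)},\qquad
\frac{c_\mu}{(q-1)^{|\mu|}}=\prod_{s\in\mu}q^{-h(s)}[h(s)]>0 .
\]
If $q<1$, the point $(q,t)$ satisfies \eqref{hooks}. If $q>1$, the point
$(q^{-1},t^{-1})$ does. So Theorem~\ref{theodual} proves the assertion
for $q\ne1$. As $q$ increases to $1$, we have
\[
\gamma_m(q^{-k},q)\longrightarrow\prod_{j=1}^m\frac{k(j-1)+1}{kj}>0 .
\]
The lower bound in Theorem~\ref{theodual} therefore gives strict
positivity at $q=1$ as well.
\end{proof}

No other choice of positive parameters has this property.

\begin{theo}\label{theoclass}
Let $q$ and $t$ be positive real numbers different from $1$. The
following are equivalent.
\begin{itemize}
\item[(i)] For each $\mu$, the nonzero elementary coordinates of
$J_\mu(q,t)$ all have the same sign.
\item[(ii)] We have $t=q^{-k}$ for some integer $k\ge1$.
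\end{itemize}
\end{theo}

\begin{proof}
Theorem~\ref{theocurve} shows that (ii) implies (i). Suppose that (ii)
fails, and take $\mu=(N)$. The coefficient of $e_1^N$ in $J_\mu$ is
$c_\mu$. Its quotient by the coefficient \eqref{top} of $e_N$ is
\[
\frac{1-t}{1-t^N}\,\prod_{i=1}^{N-1}\frac{tq^i-1}{1-q^i}.
\]
No factor vanishes, and the factors of the product are negative for
large $i$. So the quotient is negative for some $N$.
\end{proof}

\noindent\textbf{Remark :}
For two columns, the closed inverse Pieri formula of \cite{JJ,LS} gives
the coefficientwise statement too. Let $\mu$ be restricted, with
$\mu'=(p+m,p)$ and $t=q^{-k}$. For $1\le r\le p$, the coefficient of
$e_{p+m+r}\,e_{p-r}$ in $P_\mu$ is
\[
q^{-r}\,\frac{[k(m+2r)]}{[k(m+r)]}\,
\prod_{j=1}^r\frac{[k(j-1)+1]\,[k(m+j)]}{[kj]\,[k(m+j)-1]}.
\]
The factor $[k(m+r)]$ cancels, and the other denominators occur in
$\prod_s[h(s)]$. Thus each nonzero $E^{(k)}_{\mu\la}$ is a power of $q$
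times a product of $q$-integers. By Lemma~\ref{lemsort}, this case and
the hook case of \cite{HKOY} extend to every partition with the same
$\bar\mu$.

When $k=1$ and $\mu$ is a staircase, the formula of \cite{HW} reduces to
a single chromatic quasisymmetric function. Nonnegativity for $q>0$ in
that case also follows from \cite{Hi}, and the coefficientwise statement
is an instance of the conjecture of \cite{SW}.

\section{Jack polynomials}

For real $\alpha$, the integral Jack polynomial is
\[
J^{(\alpha)}_\mu=\lim_{t\to1}\,(1-t)^{-|\mu|}J_\mu(t^\alpha,t).
\]
The limit exists by the formula of \cite{HHL}. We write
$(y)_m=y(y+1)\cdots(y+m-1)$. Our results take the following form.

\begin{theo}
Let $\alpha<0$ satisfy $\alpha\,a(s)+l(s)+1>0$ for all $s\in\mu$. For
$\la\ge\mu'$ and $\theta=\la-\mu'$, the coefficient of $e_\la$ in
$J^{(\alpha)}_\mu$ is at least
\[
\prod_{s\in\mu}\big(\alpha\,a(s)+l(s)+1\big)\;
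\prod_r\frac{(-\alpha)_{\theta^{(r)}}}{\theta^{(r)}!}\;>\;0 .
\]
All the other coefficients vanish.
\end{theo}

\begin{proof}
For $t>1$ the point $(t^\alpha,t)$ satisfies \eqref{hooks}. As $t$
decreases to $1$, the quotient $c_\mu/(1-t)^{|\mu|}$ tends to the first
product, and $\gamma_m(t,t^\alpha)$ tends to $(-\alpha)_m/m!$. Apply
Theorem~\ref{theodual}.
\end{proof}

\begin{theo}
For every integer $k\ge1$ and every partition $\mu$, the Jack polynomial
$J^{(-1/k)}_\mu$ is a combination, with strictly positive coefficients,
of the $e_\la$ with $\la\ge\bar\mu'$. For any other real $\alpha\ne0$,
some $J^{(\alpha)}_\mu$ has elementary coordinates of both signs.
\end{theo}

\begin{proof}
At $q=1$ the left side of \eqref{defE} equals
$k^{|\mu|}J^{(-1/k)}_\mu$. So the first assertion is contained in
Theorem~\ref{theocurve}. For the second, the quotient considered in the
proof of Theorem~\ref{theoclass} becomes
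\[
\frac1N\prod_{i=1}^{N-1}\frac{1+i\alpha}{-i\alpha}.
\]
Its factors are nonzero, and negative for large $i$, so it is negative
for some $N$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ch} I.~Cherednik, Double affine Hecke algebras,
Knizhnik--Zamolodchikov equations, and Macdonald's operators,
Internat. Math. Res. Notices (1992), 171--180.

\bibitem{FR} I.~B.~Frenkel, N.~Yu.~Reshetikhin, Quantum affine algebras
and holonomic difference equations, Comm. Math. Phys. 146 (1992), 1--60.

\bibitem{GT} A.~M.~Garsia, G.~Tesler, Plethystic formulas for Macdonald
$q,t$-Kostka coefficients, Adv. Math. 123 (1996), 144--222.

\bibitem{HHL} J.~Haglund, M.~Haiman, N.~Loehr, A combinatorial formula
for Macdonald polynomials, J. Amer. Math. Soc. 18 (2005), 735--761.

\bibitem{HKOY} J.~Haglund, J.~S.~Kim, J.~Oh, M.~Yoo, The $e$-expansion
of integral form Macdonald polynomials, arXiv:2610.34772.

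\bibitem{HW} J.~Haglund, A.~T.~Wilson, Macdonald polynomials and
chromatic quasisymmetric functions, Electron. J. Combin. 27 (2020),
P3.37.

\bibitem{Hi} T.~Hikita, A proof of the Stanley--Stembridge conjecture,
arXiv:2410.12758.

\bibitem{Ji} M.~Jimbo, A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke
algebra, and the Yang--Baxter equation, Lett. Math. Phys. 11 (1986),
247--252.

\bibitem{JJ} N.~Jing, T.~J\'ozefiak, A formula for two-row Macdonald
functions, Duke Math. J. 67 (1992), 377--385.

\bibitem{Ka} S.~Kato, $R$-matrix arising from affine Hecke algebras and
its application to Macdonald's difference operators, Comm. Math. Phys.
165 (1994), 533--553.

\bibitem{Kr} C.~Krattenthaler, Operator methods and Lagrange inversion:
a unified approach to Lagrange formulas, Trans. Amer. Math. Soc. 305
(1988), 431--465.

\bibitem{LS} M.~Lassalle, M.~Schlosser, An analytic formula for
Macdonald polynomials, C. R. Math. Acad. Sci. Paris 337 (2003),
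569--574.

\bibitem{LS2} M.~Lassalle, M.~Schlosser, Inversion of the Pieri formula
for Macdonald polynomials, Adv. Math. 202 (2006), 289--325.

\bibitem{Ma} I.~G.~Macdonald, Symmetric Functions and Hall Polynomials,
second edition, Clarendon Press, Oxford, 1995.

\bibitem{vMS} M.~van Meer, J.~V.~Stokman, Double affine Hecke algebras
and bispectral quantum Knizhnik--Zamolodchikov equations, Int. Math.
Res. Not. (2010), 969--1040.

\bibitem{NS} M.~Noumi, J.~Shiraishi, A direct approach to the bispectral
problem for the Ruijsenaars--Macdonald $q$-difference operators,
arXiv:1206.5364.

\bibitem{SW} J.~Shareshian, M.~L.~Wachs, Chromatic quasisymmetric
functions, Adv. Math. 295 (2016), 497--551.

\bibitem{Sh} J.~Shiraishi, A conjecture about raising operators for
Macdonald polynomials, Lett. Math. Phys. 73 (2005), 71--81.

\bibitem{ZZ} A.~Zabrodin, A.~Zotov, QKZ--Ruijsenaars correspondence
revisited, Nuclear Phys. B 922 (2017), 113--125.

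\end{thebibliography}
\end{document}
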